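\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\newtheorem{claim}{Claim}

\begin{document}

\title{Consecutive cycle lengths in large critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Huo and Ma asked whether the number of consecutive cycle lengths in an $n$-vertex $(k+1)$-critical graph must tend to infinity with $n$. For $k=3$, Chen and Ning gave counterexamples of bounded maximum degree. We prove that for every sufficiently large $k$ the answer is affirmative whenever all vertices but one have degree $n^{o(1)}$. We obtain a similar result for $3$-connected graphs whose minimum degree exceeds an absolute constant. We also show that every $d$-connected graph with a sufficiently long path has $2^{\Omega(d)}$ cycles whose lengths form an arithmetic progression with difference two.
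\end{abstract}

\section{Introduction}

How many consecutive cycle lengths must a graph of given chromatic number have? It suffices to consider {\it $(k+1)$-critical} graphs, that is, graphs of chromatic number $k+1$ whose proper subgraphs are all $k$-colorable. Gao, Huo, Liu and Ma \cite{GHLM} found $k-1$ consecutive cycle lengths in every such graph. For non-complete graphs and $k\ge 6$, Gao, Huo and Ma \cite{GHM} found $k$ consecutive lengths, and hence all lengths modulo $k$. Huo \cite{Huo} proved the latter conclusion for $k=4,5$, which finished the solution of a problem of Moore and West \cite{MW}.

These bounds do not improve as the graph grows, although large critical graphs have long cycles \cite{ST}. This led to the following question.

\begin{ques}[Gao, Huo and Ma \cite{GHM}]\label{question}
For fixed $k\ge 3$, does every $n$-vertex $(k+1)$-critical graph have $f_k(n)$ consecutive cycle lengths, for some function $f_k(n)\to\infty$?
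\end{ques}

Chen and Ning \cite{CN} recently gave a negative answer for $k=3$. Their graphs have bounded maximum degree. We know of no earlier result in the positive direction. Our main theorem shows that for large $k$ there is no counterexample of large diameter.

\begin{theo}\label{critical}
There is an absolute constant $k_0$ such that for every $t$ there exists $D=D(t)$ with the following property. Let $G$ be a $(k+1)$-critical graph with $k\ge k_0$. If $G-z$ has diameter at least $D$ for some vertex $z$, then $G$ contains $t$ cycles of consecutive lengths.
\end{theo}

A graph of maximum degree $\Delta\ge2$ and diameter less than $D$ has fewer than $\Delta^{D}$ vertices. So we obtain the following answer to Question \ref{question}.

\begin{cor}\label{degree}
For every $t$ there exists $\varepsilon>0$ such that, for all $k\ge k_0$, every $n$-vertex $(k+1)$-critical graph with at most one vertex of degree greater than $n^{\varepsilon}$ contains $t$ cycles of consecutive lengths. In particular, it contains cycles of all lengths modulo every $m\le t$.
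\end{cor}

We do not settle Question \ref{question} completely. It remains open for $4\le k<k_0$, and for graphs in which at least two vertices have polynomially large degree.

Criticality can be replaced by $3$-connectivity.

\begin{theo}\label{three}
Let $k_0$ and $D=D(t)$ be as above, and let $G$ be a $3$-connected graph of minimum degree at least $k_0$. If $G-z$ has diameter at least $D$ for some vertex $z$, then $G$ contains $t$ cycles whose lengths form an arithmetic progression with difference two. If moreover $\chi(G)\ge 7$, then $G$ contains $t$ cycles of consecutive lengths.
\end{theo}

The closest earlier result is due to Lyngsie and Merker \cite{LyM}: for odd $m$, every large $3$-connected cubic graph has cycles of all lengths modulo $m$. They suggested that the same might hold for $d$-regular graphs, and Theorem \ref{three} confirms this for all $d\ge k_0$.

Our last theorem makes no assumption on the diameter or the maximum degree. The number of cycle lengths in arithmetic progression guaranteed by minimum degree $d$, or by connectivity $d$, is linear in $d$ (see \cite{BGLP,GHLM,LMZ}). The graph $K_{d,n}$ shows that large order does not help. A long path, however, gives an exponential gain.

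\begin{theo}\label{high}
For every $d\ge 25k_0$ there exists $L$ such that every $d$-connected graph $G$ with a path of length $L$ contains $2^{\lfloor d/25\rfloor}$ cycles whose lengths form an arithmetic progression with difference two. If moreover $\chi(G)\ge 13$, then $G$ contains $2^{\lfloor d/25\rfloor}$ cycles of consecutive lengths.
\end{theo}

Thus, in graphs with a long enough path, connectivity $O(\log m)$ forces cycles of all lengths modulo an odd number $m$.

Our proofs begin with the idea of passing one cycle through many small subgraphs in which its length can be altered, as in \cite{LiM,LyM}. If no such cycle exists, then for every path we can delete boundedly many vertices so that its remaining edges lie in sparse blocks. Near a long shortest path, these blocks either contain a tall tree, which supplies the required lengths, or lead to many new long shortest paths. We show that the second alternative can be repeated only a bounded number of times.

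Section \ref{notation} fixes terminology and lists the results we quote. Section \ref{key} contains the key lemmas. Theorems \ref{critical} and \ref{three} are proved in Section \ref{diameter}, and Theorem \ref{high} in Section \ref{connectivity}.

\section{Notation}\label{notation}

Graphs are finite and simple, and we often identify a subgraph with its vertex set. An {\it $A$-$B$ path} meets $A$ only in its first vertex and $B$ only in its last. It may be a single vertex. An {\it $H$-path} is a path with two distinct ends in $H$ and no other vertex in $H$. We will often use that in a $2$-connected graph, any two distinct vertices are joined by a path through any prescribed edge.

A {\it $t$-link} is a set of $t$ paths with the same two ends whose lengths are at least two and form an arithmetic progression with difference two. It is a link {\it on $H$} if its paths are $H$-paths.

\begin{theo}\label{known}
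The following hold.
\begin{enumerate}[(a)]
\item {\rm(Mader \cite{Mader})} A graph of average degree at least $4\ell$ has an $\ell$-connected subgraph.
\item {\rm(K\"uhn and Osthus \cite{KO})} For every $\ell$ there is $\kappa(\ell)$ such that the vertex set of every $\kappa(\ell)$-connected graph has a partition into sets $S,T$, both inducing $\ell$-connected graphs, in which every vertex of $S$ has at least $\ell$ neighbors in $T$.
\item {\rm(Thomas and Wollan \cite{TW})} In a $10\ell$-connected graph, any $\ell$ disjoint pairs of vertices can be joined by $\ell$ disjoint paths.
\item {\rm(Ding \cite{Ding})} For every $\ell$, the graphs with no path of length $\ell$ contain no infinite antichain for the subgraph relation.
\item {\rm(Lov\'asz \cite[Problem 6.67]{Lov})} Three pairwise disjoint edges of a $3$-connected graph lie on a cycle, unless deleting them disconnects the graph.
\item {\rm(Gao, Huo and Ma \cite{GHM})} Let $H$ be a connected non-bipartite graph of minimum degree at least three with a cycle of length $g$, and let $(A,B)$ be a partition of $V(H)$ into non-empty sets. For every $1\le \ell<g$, some path of length $\ell$ has one end in $A$ and the other in $B$.
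\end{enumerate}
\end{theo}

Let $G$ be $(k+1)$-critical with $k\ge3$. We use the following facts due to Dirac \cite{Dirac}. The graph $G$ is $2$-connected and $k$-edge-connected. If $\{u,v\}$ is a vertex cut, then $u,v$ are non-adjacent and $G-\{u,v\}$ has exactly two components. One of them, say $K$, is {\it equalizing}: $u$ and $v$ get the same color in every $k$-coloring of $G[K\cup\{u,v\}]$. For the other component they always get different colors.

Consequently, Tutte's decomposition \cite{Tutte} of $G$ along $2$-cuts has no bonds, and takes the following form. It is a tree whose nodes are graphs on subsets of $V(G)$, called {\it torsos}. Each torso is a cycle or is $3$-connected, and its edges are {\it real} or {\it virtual}. Every edge of $G$ is a real edge of exactly one torso. Adjacent torsos share a virtual edge, whose ends form a cut of $G$. For a torso $H$, the components of $G-H$ correspond bijectively to the virtual edges of $H$. The component {\it behind} $uv$ has neighborhood $\{u,v\}$.

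\section{Key lemmas}\label{key}

Fix $t\ge2$. Call a $2$-connected graph $G$ {\it poor} if it has a subgraph $\Omega$ with at most $t$ vertices, which is either an edge or a shortest odd cycle of $G$, such that there is no $t$-link on $\Omega$. The next lemma reduces Theorems \ref{critical} and \ref{three} to showing that the graphs in question are not poor. Part (ii) is the breadth first search argument of \cite{GHM,Huo}.

\begin{lem}\label{closing}
\begin{enumerate}[(i)]
\item A $t$-link on an edge yields $t$ cycles whose lengths form an arithmetic progression with difference two. A $t$-link on an odd cycle of length at most $t$ yields $t$ cycles of consecutive lengths.
\item A graph of chromatic number at least $7$ has an odd cycle of length at most $t$, or $t$ cycles of consecutive lengths.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first statement is clear. For the second, let $\lambda$ be the least length in the link, and let $\alpha<\beta$ be the lengths of the two arcs between its ends. As $\beta-\alpha$ is odd and less than $t$, we obtain every length from $\lambda+\beta$ to $\lambda+\alpha+2t-2$, and there are at least $t$ of these.

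(ii) We may assume that the graph is connected. Some level of a breadth first search tree contains a $4$-critical subgraph $H$. Let $r$ be the lowest common ancestor of $V(H)$, let $A$ consist of the vertices of $H$ in one branch below $r$ that meets $H$, and let $B=V(H)-A$. All tree paths from $A$ to $B$ have the same length. If $H$ has an odd cycle of length greater than $t$, then Theorem \ref{known}(f) gives $t$ consecutive cycle lengths.
\end{proof}

A {\it unit} of a graph $N$ is a subgraph $R$ containing a $t$-link, with ends $z,z'$ say, such that no vertex of the {\it interior} $R-\{z,z'\}$ has a neighbor in $N-R$.

\begin{lem}\label{units}
No $2$-connected subgraph $N$ of a poor graph has $t+1$ units with disjoint interiors.
\end{lem}

\begin{proof}
Suppose otherwise. If $N$ contains at least two vertices of $\Omega$, let $W=V(\Omega)\cap V(N)$. If not, take two disjoint $\Omega$-$N$ paths, one of them trivial if $\Omega$ meets $N$, and let $W$ be the set of their ends in $N$. Since $|W|\le t$, the interior of some unit avoids $W$. There are two disjoint paths in $N$ from $W$ to the ends of this unit, each meeting $W$ only once. They avoid its interior. So its $t$-link extends to a $t$-link on $\Omega$.
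\end{proof}

Put $d_1=4\kappa(1000)+3$ and $k_0=6d_1+7$.

\begin{lem}\label{cores}
There is $b=b(t)$ such that, in a poor graph $G$, every subgraph of minimum degree at least $d_1$ contains a $60$-connected subgraph with at most $b$ vertices.
\end{lem}

\begin{proof}
Every vertex has at most three neighbors in $\Omega$, because $\Omega$ is an edge or a shortest odd cycle. Hence the given subgraph contains a $\kappa(1000)$-connected subgraph $H$ disjoint from $\Omega$. Let $(S,T)$ be the partition of $H$ from Theorem \ref{known}(b). Take two disjoint $\Omega$-$H$ paths, with ends $x,y$ in $H$. Adding at most one edge to each, we extend them to disjoint paths ending at $x',y'\in T$.

The graph $H[S]-\{x,y\}$ has a connected bipartite subgraph of minimum degree at least $499$. Take a breadth first search tree of this subgraph, with root $r$ and levels $L_0,L_1,\dots$. Some $L_i\cup L_{i+1}$ spans average degree at least $249$. So it contains a $60$-connected subgraph $F$, which we choose minimal under inclusion. Clearly $i\ge1$.

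Suppose that $F$ has a path of length $2t$. Then it has a path $q_0q_1\dots q_{2t-2}$ with $q_0\in L_i$. For $0\le j<t$, follow the tree from $r$ to $q_{2j}$ and then this path back to $q_0$. This gives an $r$-$q_0$ path of length $i+2j$. Choose distinct neighbors $r',q'\in T$ of $r,q_0$, and join $\{r',q'\}$ to $\{x',y'\}$ by two disjoint paths in $H[T]$. We obtain a $t$-link on $\Omega$, a contradiction.

So $F$ is a minimal $60$-connected graph with no path of length $2t$. By Theorem \ref{known}(d), there are only finitely many such graphs.
\end{proof}

A {\it core} is a $60$-connected subgraph with at most $b$ vertices. A path or cycle {\it visits $n$ cores} if it contains an edge from each of $n$ pairwise disjoint cores.

\begin{lem}\label{cycle}
There is $n_1=n_1(t)$ such that no cycle of a poor graph visits $n_1$ cores.
\end{lem}

\begin{proof}
Let $m=2t(t+1)b^4$, and suppose that a cycle $Z$ visits sufficiently many cores. Mark one edge of $Z$ in each of them. The {\it span} of a core $C$ in a path $I$ is the shortest subpath of $I$ containing $V(C)\cap V(I)$.

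We first find a subpath $I$ of $Z$ and $m$ cores whose marked edges lie in $I$ and whose spans in $I$ are disjoint. Start with $Z$ minus an unmarked edge. If no $m$ of the current spans are disjoint, then some vertex $w$ lies in at least a $1/m$ fraction of them. Keep only the corresponding cores, and discard the one containing $w$, if any. At least half of the rest have their marked edges in the same component of $I-w$. Keep those, and replace $I$ by this component. Every remaining core now has fewer vertices in $I$ than before. So the process succeeds within $b$ steps.

Call the $m$ cores obtained {\it selected}. Walk along the possibly empty path $Z-I$. Whenever a selected core is reached, at $x'$ say, jump to the last vertex $y'$ of this path in that core. In this way each selected core is met at most once.

Let $C$ be a selected core and let $x\ne y$ be the ends of its span in $I$. Choose an edge $uv$ of $C$ avoiding $x,y$, and also $x',y'$ if these are defined. Delete these at most six vertices and apply Theorem \ref{known}(c) to distinct neighbors of them. This gives internally disjoint paths in $C$ joining the pairs $xu$, $xv$, $uy$, $vy$ and, if needed, $x'y'$, with none of the six vertices in their interiors. The last path replaces the jump. The first four and the edge $uv$ form a {\it diamond}, which replaces the span of $C$. If these four paths have lengths $\alpha_1,\alpha_2,\beta_1,\beta_2$, then the diamond contains $x$-$y$ paths of lengths
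\[
\alpha_1+\beta_1,\qquad \alpha_2+\beta_2,\qquad \alpha_1+\beta_2+1,\qquad \alpha_2+\beta_1+1 .
\]
The sum of the last two exceeds the sum of the first two by exactly two. (The same identity is used in \cite{LyM}.)

We have built a $2$-connected graph consisting of $m$ disjoint diamonds joined cyclically by paths. Some $2t(t+1)$ diamonds have the same quadruple $(\alpha_1,\alpha_2,\beta_1,\beta_2)$. Any two of these together allow a change of length by two, so a stretch containing $2t$ of them is a unit. This contradicts Lemma \ref{units}.
\end{proof}

We next extend Lemma \ref{cycle} from cycles to paths. For critical graphs we need a coloring argument. Let $G$ be $(k+1)$-critical, and let $B\subseteq V(G)$ have at least three vertices. A vertex $u\in B$ {\it leans on} $z\notin B$ if every neighbor of $u$ outside $B$ is either $z$ or lies in a component of $G-\{u,z\}$ disjoint from $B$. There is at most one such component. If $u$ leans on $z$, and this component exists and is equalizing, then $u$ is {\it tied to} $z$.

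\begin{lem}\label{tied}
\begin{enumerate}[(i)]
\item If $u$ leans on $z$ but is not tied to $z$, then $u$ has at least $k-1$ neighbors in $B$.
\item Two vertices tied to the same vertex $z$ are non-adjacent and have no common neighbor in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $G-\{u,z\}$ has no component disjoint from $B$, this follows from $\delta(G)\ge k$. Otherwise let $K$ be that component, and take a $k$-coloring of $G-K-u$. If $u$ has at most $k-2$ neighbors in $B$, we can color $u$ differently from them and from $z$. As $K$ is not equalizing, the coloring extends to $K$, a contradiction.

(ii) Let $u,u'$ be tied to $z$ by the components $K,K'$. If $uu'$ is an edge, then the proper subgraph $G[K\cup K'\cup\{u,u',z\}]$ is not $k$-colorable. If $w\in B$ is a common neighbor, then a $k$-coloring of $G-wu'$ gives $u$, $z$ and $u'$ the same color, so it is a $k$-coloring of $G$. Both are impossible.
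\end{proof}

\begin{lem}\label{path}
There is $n_2=n_2(t)$ such that, if a poor graph $G$ is $3$-connected or is $(k+1)$-critical with $k\ge k_0$, then no path of $G$ visits $n_2$ cores.
\end{lem}

\begin{proof}
We start with a qualitative version of a theorem of Bondy and Locke \cite{BL}.

\begin{claim}\label{marked}
For every $m$ there is $n$ such that, if a path $P$ in a $3$-connected graph contains $n$ marked edges, then some cycle contains $m$ marked edges.
\end{claim}

\begin{proof}[Proof of Claim \ref{marked}]
Suppose that every cycle has fewer than $m$ marked edges. Join the ends of $P$ by internally disjoint paths $S_1,S_2,S_3$ whose union $S$ has as few edges outside $P$ as possible. The edges of $P$ outside $S$ split into $S$-paths, which we call rungs. No rung has both ends on the same $S_i$. Indeed, the part of $S_i$ between its ends would have an edge outside $P$, and we could replace that part by the rung.

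Each rung and each $S_i$ lies on a cycle, and so has fewer than $m$ marked edges. Thus for large $n$ there are many disjoint rungs that contain a marked edge and join the interiors of the same two paths, say $S_1$ and $S_2$. By the Erd\H{o}s--Szekeres theorem, $2m$ of them meet $S_1$ and $S_2$ in the same order or in opposite orders. Follow $S_1$, and switch between $S_1$ and $S_2$ at each of these rungs in turn. The resulting path forms a cycle with $S_3$, a contradiction.
\end{proof}

Claim \ref{marked} and Lemma \ref{cycle} settle the $3$-connected case. Now let $G$ be critical, and consider its Tutte decomposition. The component $K$ behind a virtual edge $uv$ has minimum degree at least $k-2$, so it contains a core. Also $G[K\cup\{u,v\}]+uv$ is $2$-connected. Hence
\begin{equation}\label{expand}
\text{a virtual edge can be replaced by a path that visits a core behind it.}
\end{equation}

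\begin{claim}\label{torso}
Let $e,f$ be distinct virtual edges of a $3$-connected torso $H$. Then some cycle of $H$ contains $e$, $f$ and a third edge, which is virtual or lies in a core of $G$ contained in $H-V(e)-V(f)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{torso}]
Suppose first that $e=za$ and $f=zc$. Every edge of $H-z$ lies on an $a$-$c$ path in $H-z$, so we may assume that $H-z$ has no virtual edge. Then every vertex of $B=V(H)-z$ leans on $z$. By Lemma \ref{tied}, the vertices of $B$ not tied to $z$ induce a non-empty graph of minimum degree at least $k-2$. Hence $H-\{z,a,c\}$ contains a core, as required.

Suppose next that $e=aa'$ and $f$ are disjoint. If $au$ is a virtual edge with $u\ne a'$, then an $a'$-$u$ path through $f$ in $H-a$ gives the required cycle. So by symmetry we may assume that no other virtual edge meets $e$ or $f$. At least $k$ edges of $G$ leave the union of $\{a,a'\}$ and the component behind $e$, and all of them lie in $H$. Thus $|V(H)|\ge k/2$.

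The graph $H-e-f$ is connected and has at most one bridge. Indeed, deleting two bridges would leave three components, each incident with at least three of the four deleted edges. By Theorem \ref{known}(e), every edge disjoint from $e$ and $f$, other than this bridge, lies on a cycle with $e$ and $f$. We may therefore assume that $H$ has at most three virtual edges. Deleting their ends leaves a non-empty subgraph of $G$ of minimum degree at least $k-6$. It contains a core, and no edge of a core is a bridge.
\end{proof}

Suppose that the decomposition tree has a long path. In each torso on this path, choose a cycle through the virtual edges shared with its neighbors on the path. Use Claim \ref{torso} for the internal torsos that are $3$-connected. There are many of these, since no two cycles are adjacent in Tutte's decomposition. Glue the chosen cycles along the shared virtual edges and apply \eqref{expand}. We get a cycle of $G$ visiting many cores, contrary to Lemma \ref{cycle}. So the diameter of the tree is bounded in terms of $t$.

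Now let a path $P$ visit sufficiently many cores, and mark an edge of $P$ in each. Each core, being $3$-connected, lies in the torso containing its marked edge. As the tree has bounded diameter, some torso $H$ has either many marked edges, or many virtual edges with a marked edge behind them. Replace each passage of $P$ behind a virtual edge by that edge, and omit the initial and final parts of $P$ outside $H$. This gives a path in $H$ with many marked or virtual edges. By Claim \ref{marked}, or because $H$ is a cycle, some cycle of $H$ has $n_1$ such edges. By \eqref{expand}, this again contradicts Lemma \ref{cycle}.
\end{proof}

The last lemma of this section separates a path from all cores. Its proof uses furthest minimum separations, in the spirit of important separators \cite{Marx}.

\begin{lem}\label{hitting}
There is $q=q(t)$ with the following property. Let $K$ be a graph in which no path visits $n_2$ cores, and let $P$ be a path in $K$. Then there is a set $X$ of at most $q$ vertices such that no block of $K-X$ contains both a core and an edge of $P$.
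\end{lem}

\begin{proof}
For $S\subseteq V(K)$, let $\nu(S)$ be the maximum number of disjoint $S$-$P$ paths. Start with $S=\emptyset$. As long as some core $C$ disjoint from $S$ satisfies $\nu(S\cup C)\ge\nu(S)+2$, add it to $S$. Suppose that $s$ cores are added in total.

We claim that $s$ is bounded in terms of $t$. Take $2s$ disjoint $S$-$P$ paths. At least $s/b$ of the cores contain the first vertices of two of them. Each such core, together with its two paths, contains a $P$-path (possibly an edge of $P$) that uses an edge of the core. These $P$-paths are disjoint. If $s$ is large, Ramsey's theorem gives $n_2$ of them whose ends bound intervals of $P$ that are pairwise disjoint, pairwise nested or pairwise crossing. In the first case, replace the intervals by the $P$-paths. In the other two cases, the $P$-paths are the rungs of a ladder between two disjoint subpaths of $P$, and we traverse the rungs in turn. In every case a path visits $n_2$ cores, which proves the claim.

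Put $\nu=\nu(S)$. A {\it separation} will mean a pair $(A,A')$ with $A\cup A'=V(K)$, $S\subseteq A$, $V(P)\subseteq A'$ and no edge between $A-A'$ and $A'-A$. Its {\it separator} is $A\cap A'$, and its {\it order} is $|A\cap A'|$. Write $(A,A')\le(B,B')$ if $A\subseteq B$ and $A'\supseteq B'$. The separations form a lattice on which the order is submodular. By Menger's theorem, the least order is $\nu$.

Let $\sigma_0$ be a maximal separation of order $\nu$, with separator $X_0$. For $x\in X_0$, let $\mathcal F_x$ be the family of separations $(A,A')\ge\sigma_0$ with $x\notin A'$. It is closed under meets and joins, and all its members have order at least $\nu+1$. By submodularity, its members of order $\nu+1$ are closed under joins. If there are any, let $\sigma_x$ be the greatest one. Let $X$ be the union of $S$, $X_0$ and the separators of all the $\sigma_x$. Since $\nu\le|S|\le sb$, the size of $X$ is bounded in terms of $t$.

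Let $C$ be a core in $K-X$. As $\nu(S\cup C)\le \nu+1$, there is a separation $\sigma=(A,A')$ of order at most $\nu+1$ with $V(C)\subseteq A$. Taking its join with $\sigma_0$ does not increase its order, so we may assume that $\sigma\ge\sigma_0$. If its separator contains $X_0$, then at most one vertex is needed to separate $C$ from $P$ in $K-X$. Otherwise $\sigma\in\mathcal F_x$ for some $x$. Then $\sigma\le\sigma_x$, and $X$ separates $C$ from $P$. In either case $K-X$ has no two disjoint $C$-$P$ paths, and the lemma follows.
\end{proof}

\section{Graphs of large diameter}\label{diameter}

We first show that a tall tree with many short connections to a small set produces links. A similar count of leaves at one depth is used for leaf-to-leaf paths in \cite{DKMMZ}.

\begin{lem}\label{tree}
For all $y$ and $\ell$, the following is impossible in a poor graph if $h$ is sufficiently large in terms of $t,y,\ell$. There are a set $Y$ of at most $y$ vertices, a rooted tree $T$ disjoint from $Y$ in which each vertex has at most two children, and a set $U$ of leaves of depth at least $h$, such that
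\begin{enumerate}[(1)]
\item $\sum_{u\in U}2^{-\mathrm{depth}(u)}\ge 1/2$, and
\item each $u\in U$ has two paths of length at most $\ell$ to distinct vertices of $Y$, whose interiors avoid $T$, $Y$ and the paths of the other leaves in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The {\it type} of $u\in U$ consists of the ends $z,z'$ and the lengths $\alpha,\alpha'$ of its two paths. Since $\sum_{j\ge h}j^{-2}<1/2$, for some $j\ge h$ there is a set $U'\subseteq U$ of at least $2^j/(jy\ell)^2$ leaves of depth $j$ and of the same type. Let $T'$ be the union of the paths from the root to $U'$. Put $s=\lfloor j/2\rfloor$, and consider the subtrees of $T'$ rooted at depth $j-s$.

Call such a subtree {\it good} if it has a vertex with two children at each of $t$ consecutive depths. A vertex with two children at depth $j-i$ gives a path of length $2i$ between two leaves, and hence a $z$-$z'$ path of length $2i+\alpha+\alpha'$. So each good subtree gives a $t$-link with ends $z,z'$, and different subtrees give internally disjoint links. The union of two or more of these links is $2$-connected. By Lemma \ref{units}, at most $t$ subtrees are good.

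A subtree that is not good has at most $2^{s-\lfloor s/t\rfloor}$ leaves. Therefore
\[
2^j/(jy\ell)^2\le|U'|\le t2^s+2^{j-\lfloor s/t\rfloor},
\]
which fails for large $j$.
\end{proof}

Let $p\ge1$. We say that $G$ is {\it $p$-suitable} if it is poor and one of the following holds:
\begin{itemize}
\item $G$ is $(p+2)$-connected and $\delta(G)\ge k_0+p-1$;
\item $p=1$ and $G$ is $(k+1)$-critical with $k\ge k_0$.
\end{itemize}
Values $p>1$ are needed only in Section \ref{connectivity}. For the rest of this section $G$ is $p$-suitable. None of the bounds depends on $G$, $k$ or $p$.

A block is {\it dense} if it has a subgraph of minimum degree at least $d_1+1$. For $Y\subseteq V(G)$, a {\it branch of $G-Y$ at $c$} is a connected induced subgraph $K$ of $G-Y$ containing $c$ such that $K-c$ is a component of $G-Y-c$. Exactly one block of $K$ contains $c$, and we call the branch {\it dense} if this block is dense. By Lemma \ref{cores}, that block then has a core avoiding $c$. Hence
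\begin{equation}\label{enter}
\begin{minipage}{0.85\textwidth}
in a dense branch at $c$, every vertex other than $c$ can be reached from $c$ by a path visiting a core that avoids $c$ and lies in the block containing $c$.
\end{minipage}
\end{equation}
The branch is {\it $\rho$-deep} if it has a vertex at distance $\rho$ from $c$, and at most $p$ vertices of $Y$ have a neighbor in $K-c$ within distance $\rho$ of $c$. Distances here are measured in $K$. Our aim is to show that no branch is very deep when $Y$ is small.

\subsection{The sparse part around a path}\label{sparse}

Fix a set $Y$, an integer $\rho\ge1$, and a path $I$ in $G-Y$ of length at least two that has no edge in a dense block of $G-Y$. Let $B$ be the maximal connected union of non-dense blocks of $G-Y$ containing $I$. Every neighbor of $u\in B$ lies in $B$, in $Y$, or in a dense branch at $u$. Such a branch meets $B$ only in $u$, and those at different vertices of $B$ are disjoint.

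A {\it tooth} at $u\in B$ is a $u$-$Y$ path of length at most $\rho+1$ that is an edge or has its interior in a dense branch at $u$. We call $u$
\begin{itemize}
\item {\it closed} if its teeth have at least $p+1$ different ends in $Y$;
\item {\it open} if it is not closed and some dense branch at $u$ is $\rho$-deep;
\item {\it inner} otherwise.
\end{itemize}

Let $u$ be inner. A dense branch $K$ at $u$ has no vertex at distance $\rho$ from $u$, since otherwise it would be $\rho$-deep. So all neighbors of $K-u$ in $Y$ are ends of teeth at $u$, and there are at most $p$ such ends. If $G$ is $(p+2)$-connected, there is therefore no dense branch at $u$, and $u$ has at least $k_0-1$ neighbors in $B$. In this case we regard no vertex as tied. If $G$ is critical and $p=1$, then either all neighbors of $u$ lie in $B$, or $u$ leans on the common end $z$ of its teeth. We call the inner vertex $u$ {\it tied} if it is tied to $z$. By Lemma \ref{tied}(i), in both cases every untied inner vertex has at least $k_0-1=6(d_1+1)$ neighbors in $B$.

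No subgraph of $B$ has minimum degree at least $d_1+2$, as one of its end-blocks would lie in a dense block. So we can order $B$ so that each vertex has at most $d_1+1$ earlier neighbors. An untied inner vertex then has at least $5(d_1+1)$ later neighbors. By Hall's theorem, we can assign to every untied inner vertex five later neighbors, its {\it children}, so that no vertex is assigned twice. This defines a rooted forest $F$ on $V(B)$.

\subsection{Deep branches}

\begin{lem}\label{branching}
For all $y,\rho',m$ there is $\rho$, depending only on these and on $t$, with the following property. Let $|Y|\le y$ and let $K$ be a $\rho$-deep branch of $G-Y$ at $c$. Then there are a set $X\subseteq V(K)$ with $c\in X$ and $|X|\le q+1$, a tree $T$ in $K-X$ of maximum degree at most four, and disjoint subgraphs $K_1,\dots,K_m$ of $K-X$, such that each $K_i$ meets $T$ in a single vertex $c_i$ and is a dense $\rho'$-deep branch of $G-(Y\cup X)$ at $c_i$.
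\end{lem}

\begin{proof}
Choose $h$ by Lemma \ref{tree} for $y+q+1$ and $\rho'+2$, with $2^{h-1}\ge m$. Put $R=h+\rho'+2$. Let $P$ be a shortest path in $K$ from $c$ to a vertex at distance $\rho$. Apply Lemmas \ref{path} and \ref{hitting} to $K$ and $P$, and add $c$ to the resulting set to obtain $X$. The components of $K-X$ are components of $G-(Y\cup X)$.

Each vertex of $X$ is within distance $R$ in $K$ of at most $2R+1$ vertices of $P$. So for large $\rho$, the first $\rho-R$ edges of $P$ contain a subpath $I$ of length $m(2h+2)$ at distance greater than $R$ from $X$. Since $K$ is $\rho$-deep,
\begin{equation}\label{far}
\text{at most $p$ vertices of $Y\cup X$ have a neighbor in $K$ within distance $R-1$ of $I$.}
\end{equation}

Apply the construction of Section \ref{sparse} to $Y\cup X$, $\rho'$ and $I$. From any untied vertex $v\in B$ we grow a binary tree $T_v\subseteq F$ as follows. We stop at open vertices, at closed vertices, and at inner vertices with at least two tied children. At every other vertex we continue to two untied children.

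Each non-open leaf of $T_v$ has paths of length at most $\rho'+2$ to $p+1$ distinct vertices of $Y\cup X$. For a closed leaf these are its teeth. For a leaf with two tied children we have $p=1$, and we use a tooth at each of these children; their ends differ by Lemma \ref{tied}(ii). The interiors of these paths avoid $T_v$ and the paths of all other leaves.

By \eqref{far} and Lemma \ref{tied}(ii), no two consecutive vertices of $I$ are tied. Choose untied vertices $v_1,\dots,v_m$ of $I$ at pairwise distance at least $2h$. By \eqref{far}, every leaf of $T_{v_i}$ of depth less than $h$ is open. Suppose that each $T_{v_i}$ has such a leaf $c_i$. The tree paths from $v_i$ to $c_i$ are pairwise disjoint, and we let $T$ be a spanning tree of their union with $I$.

Otherwise, all leaves of some $T_{v_i}$ have depth at least $h$, and we let $T$ be this tree. The weights $2^{-\mathrm{depth}}$ of its leaves sum to one. By Lemma \ref{tree}, the open leaves have total weight at least $1/2$. So there are at least $2^{h-1}\ge m$ of them, and we choose $c_1,\dots,c_m$ among them.

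In both cases let $K_i$ be a dense $\rho'$-deep branch at the open vertex $c_i$.
\end{proof}

\begin{lem}\label{nodeep}
For every $y$ there is $\rho=\rho(t,y)$ such that $G-Y$ has no $\rho$-deep branch whenever $|Y|\le y$.
\end{lem}

\begin{proof}
By Lemma \ref{branching}, it suffices to exclude dense $\rho$-deep branches, for every $y$. The {\it weight} of a branch $K$ at $c$ is the largest $w$ such that a path in $K$ starting at $c$ visits $w$ cores of $K-c$. All weights are less than $n_2$ by Lemma \ref{path}. It is therefore enough to prove the following by induction on $w$: for every $y$ there is $\rho$ such that, whenever $|Y|\le y$, every dense $\rho$-deep branch of $G-Y$ has weight at least $w$. This is trivial for $w=0$.

Let $\rho'$ be given by the statement for $w$ and $y+q+1$. Take $\rho$ from Lemma \ref{branching} with $m=(q+1)(q+7)$. Let $K$ be a dense $\rho$-deep branch at $c$, and let $X,T,K_i,c_i$ be as in that lemma. Every $K_i$ has weight at least $w$. To show that $K$ has weight at least $w+1$, it suffices to find an index $l$ and a $c$-$c_l$ path in $K$ that avoids $K_l-c_l$ and visits a core of $K-c$ disjoint from $K_l-c_l$.

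If some $K_l-c_l$ has no neighbor in $X$, then $c_l$ separates it from $c$ in $K$. So it is disjoint from the block of $K$ containing $c$, and \eqref{enter} gives the required path.

Otherwise some $x\in X$ has a neighbor in $K_i-c_i$ for at least $q+7$ indices $i$. For each of these, \eqref{enter} gives an $x$-$c_i$ path $P_i$ with interior in $K_i$ that visits a core of $K_i-c_i$. Let $Q$ be a $c$-$(T\cup\{x\})$ path in $K$. It can enter a set $K_i-c_i$ only from a vertex of $X$, so it meets at most $q+1$ of these sets. We discard the corresponding indices, and at least six remain.

\begin{itemize}
\item Suppose that $Q$ ends at $x$. Take two remaining indices $j,l$. Follow $Q$, then $P_j$, and then the path of $T$ from $c_j$ to $c_l$.
\item Suppose that $Q$ ends at $u\in T$. Root $T$ at $u$, and take a lowest vertex whose subtree contains two of the remaining vertices, say $c_j$ and $c_l$. This subtree contains at most five of them, so some remaining $c_i$ lies outside it. The paths of $T$ from $u$ to $c_i$ and from $c_j$ to $c_l$ are disjoint. Follow $Q$, the first of these paths, $P_i$ backwards, $P_j$, and the second of these paths.
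\end{itemize}
In both cases we have the required path, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorems \ref{critical} and \ref{three}]
Let $D=\rho(t,1)$. Choose two vertices $c,c'$ at distance $D$ in the connected graph $G-z$. With $p=1$, the branch of $G-\{z\}$ at $c$ that contains $c'$ is $D$-deep. By Lemma \ref{nodeep}, $G$ is not $1$-suitable, so it is not poor. Both theorems now follow from Lemma \ref{closing}.
\end{proof}

\section{Graphs of high connectivity}\label{connectivity}

When there are no deep branches, the sparse part contains a long path whose vertices all have short connections to a bounded set. We use many identical pieces of this structure to change the length of a cycle independently by $2,4,8,\dots$.

\begin{proof}[Proof of Theorem \ref{high}]
Put $s=\lfloor d/25\rfloor$, $t=2^s$ and $p=24s-1$. By Lemma \ref{closing} we may assume that $G$ is poor. As $s\ge k_0$, it is then $p$-suitable. Apply Lemmas \ref{path} and \ref{hitting} to $G$ and a path $P$ of length $L$, obtaining a set $Y$ of at most $q$ vertices. Let $I$ be a longest subpath of $P-Y$. Apply the construction of Section \ref{sparse} to $Y$, $\rho=\rho(t,q)$ and $I$. No vertex is tied, and by Lemma \ref{nodeep} no vertex is open.

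The component of $I\cup F$ containing $I$ has maximum degree at most eight. If $L$ is large, it therefore contains a shortest path $Q$ that is as long as we wish. Every vertex of this component has at most three neighbors on $Q$ within the component. So each of its inner vertices has two children outside $Q$. From each $u\in Q$, grow a binary tree in $F$ using such children, and stop at closed vertices. These trees are pairwise disjoint, because every vertex has at most one parent. By Lemma \ref{tree}, each of them has a leaf of depth less than $h$, where $h$ depends only on $t$.

Thus every $u\in Q$ has paths of length at most $h+\rho$ to $24s$ distinct vertices of $Y$. We call them the {\it legs} at $u$. Their interiors avoid $Q$, $Y$ and the legs at all other vertices of $Q$. The {\it type} of $u$ is the list of the ends and lengths of its legs. The number of types is bounded in terms of $d$. Hence we can find $t+4s+3$ disjoint subpaths of $Q$ of length $2^{s-1}+2$ with the same sequence of types. Number the vertices of each subpath $0,1,\dots,2^{s-1}+2$.

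A {\it slot} is a pair $(i,j)$ with $0\le i<s$ and $1\le j\le4$. The slots $(i,1),(i,2),(i,3),(i,4)$ have the {\it positions}
\[
0,\qquad 1,\qquad 2^i+1,\qquad 2^i+2,
\]
respectively. Assign to each slot six ends of legs at its position, so that all $24s$ assigned vertices are distinct. Split them into sets $A_1,A_2$, each containing three vertices of every slot. Since $\chi(G)\le\chi(G-A_1)+\chi(G-A_2)$, one of these sets, say $A$, satisfies $\chi(G-A)\ge\chi(G)/2$.

For the first assertion of the theorem, let $\Omega'$ be an edge of $G-A$. For the second we have $\chi(G-A)\ge7$. By Lemma \ref{closing}(ii) we may then assume that $G-A$ has an odd cycle $\Omega'$ of length at most $t$. By Lemma \ref{closing}(i), in both cases it suffices to find a $t$-link on $\Omega'$.

Form a {\it piece} from each of our subpaths by adding, for every slot, the three legs from its position to its vertices in $A$. After deleting $A$, the pieces are connected and pairwise disjoint, and each is adjacent to every vertex of $A$. Discard the at most $t$ pieces that meet $\Omega'$, and let $N$ be the union of the others. Every vertex of a piece lies on an $A$-path in that piece, so $N$ is $2$-connected. Take two disjoint $\Omega'$-$N$ paths and extend them within $N$ to two disjoint $\Omega'$-$A$ paths, with ends $a,a'\in A$. Outside $A$ they meet at most two pieces, which we also discard. At least $4s+1$ pieces remain.

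For each slot $(i,j)$, choose one of its vertices $y_{i,j}\in A-\{a,a'\}$. Fix $i$ and reserve three pieces. In the first, fix an $A$-path $R_i$ joining $y_{i,2}$ and $y_{i,3}$. There are two ways to travel from $y_{i,1}$ to $y_{i,4}$:
\begin{itemize}
\item go to $y_{i,2}$ in the second piece, follow $R_i$ to $y_{i,3}$, and go to $y_{i,4}$ in the third piece;
\item go to $y_{i,3}$ in the second piece, follow $R_i$ to $y_{i,2}$, and go to $y_{i,4}$ in the third piece.
\end{itemize}
Here each passage through the second or third piece consists of two legs and the part of $Q$ between them. Both routes use $R_i$ and legs of the same four lengths. In these two pieces the first route uses $2$ edges of $Q$, and the second uses $2(2^i+1)$. So their lengths differ by $2^{i+1}$.

Finally, use $s+1$ further pieces to join $a$ to $y_{0,1}$, each $y_{i,4}$ to $y_{i+1,1}$, and $y_{s-1,4}$ to $a'$. The $s$ choices of route are independent, so we obtain a $2^s$-link on $\Omega'$. This proves Theorem \ref{high}.
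\end{proof}

\end{document}
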